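\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}

\begin{document}
\title{A short proof of propagation along\\ Martinet singular geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Colin de Verdi\`ere and Letrouit on the
wave-front set of well-prepared solutions of the flat Martinet half-wave equation.
It needs neither decay estimates for the eigenfunctions of the quartic oscillator
nor a stationary phase expansion, and it removes the monotonicity assumption on
the group velocity.
\end{abstract}

\section{Introduction}

\subsection{Subelliptic waves and singular curves}

For a wave equation with elliptic Laplacian, singularities follow the
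null-bicharacteristics and move at speed $1$ \cite{DH}. For a sub-Laplacian, the
propagation theorem of Melrose \cite{Mel}, worked out by Letrouit \cite{Let}, also
allows them to follow the singular curves of the underlying distribution. Colin de
Verdi\`ere and Letrouit \cite{CL} showed that this does happen, at any speed between
$0$ and $1$. The aim of this note is to simplify the proof of their theorem.

Their example is the half-wave equation
\begin{equation}\label{e:wave}
i\partial_tu-\sqrt{-\Delta}\,u=0,\qquad
\Delta=\partial_x^2+(\partial_y+x^2\partial_z)^2,
\end{equation}
for the \emph{Martinet sub-Laplacian} on $\R^3$. We write $(\tau,\xi,\eta,\zeta)$ for
the variables dual to $(t,x,y,z)$. The $y$-axis is a singular geodesic of the Martinet
distribution, and its abnormal lifts consist of the points $(0,y,0;\,0,0,\lambda)$ with
$\lambda\neq0$. The geometry is explained in \cite{Mon}; the proof does not use it.

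\subsection{Main result}

For $(\eta,\zeta)$ in the half-plane $\Omega=\{\zeta>0\}$, consider the quartic oscillator
\[
H_{\eta,\zeta}=-d_x^2+(\eta+x^2\zeta)^2
\]
on $L^2(\R)$. Its lowest eigenvalue is simple and positive. We write it
$\omega(\eta,\zeta)^2$ with $\omega>0$, and we let $\psi_{\eta,\zeta}$ be the corresponding
real eigenfunction with $\|\psi_{\eta,\zeta}\|_{L^2}=1$ and $\psi_{\eta,\zeta}(0)>0$.
Dilating the variable $x$ gives, for $r>0$,
\begin{equation}\label{e:scaling}
\omega(r\eta,r^3\zeta)=r\,\omega(\eta,\zeta),\qquad
\psi_{r\eta,r^3\zeta}(x)=r^{1/2}\psi_{\eta,\zeta}(rx).
\end{equation}
The function $F(\mu)=\omega(\mu,1)$ is smooth (Lemma \ref{l:smooth}), and
\eqref{e:scaling} yields
\begin{equation}\label{e:velocity}
\omega(\eta,\zeta)=\zeta^{1/3}F(\eta/\zeta^{1/3}),\qquad
\partial_\eta\omega(\eta,\zeta)=F'(\eta/\zeta^{1/3}).
\end{equation}

Fix a cutoff $Y\in C^\infty(\R,\R)$ with $Y(\zeta)=0$ for $\zeta\leq1$ and $Y(\zeta)=1$
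for $\zeta\geq2$. Fix also a non-zero $\phi\in C_0^\infty(\R,\R)$, and set $I=\supp\phi$.
The \emph{well-prepared} solution of \eqref{e:wave} introduced in \cite{CL} is
\begin{equation}\label{e:solution}
(U(t)u_0)(x,y,z)=\iint_\Omega Y(\zeta)\,\phi(\eta/\zeta^{1/3})\,\psi_{\eta,\zeta}(x)\,
e^{i(y\eta+z\zeta-t\omega(\eta,\zeta))}\,d\eta\,d\zeta,
\end{equation}
and $u_0$ is its value at $t=0$. The integral is the inverse Fourier transform of a
bounded function of $(\eta,\zeta)$ with values in $L^2(\R_x)$.

\begin{theo}\label{t:main}
For every $t\in\R$, the wave-front set $WF(U(t)u_0)$ is equal to
\[
\mathcal G_t=\{(0,y,0;\,0,0,\lambda)\in T^*\R^3:\ \lambda>0,\ y\in tF'(I)\}.
\]
The singular support of $U(t)u_0$ is therefore $\{0\}\times tF'(I)\times\{0\}$.
Moreover, $U(t)u_0$ is not square integrable near any point of this set.
\end{theo}

The first two assertions are \cite[Theorem 1.2]{CL}, where it is assumed in addition
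that $\phi\geq0$ and that $F'$ is strictly monotonic on $I$.

Every speed in $(0,1)$ is obtained for a suitable $\phi$. Indeed, $F(\mu)\geq\mu$ for
$\mu\geq0$ forces $\sup F'\geq1$, and $F>0$ on $\R$ forces $\inf F'\leq0$, so that
$F'(\R)\supset(0,1)$. The exact range of $F'$ is the subject of a separate statement,
\cite[Proposition 1.3]{CL}, which we neither use nor reprove.

\paragraph{Organization of the paper.}
Section \ref{s:comments} contains variants of the theorem and a comparison with earlier
work. The proof occupies the remaining sections. Section \ref{s:smooth} shows that
$\psi_{\eta,\zeta}$ is a smooth $L^2$-valued function of $(\eta,\zeta)$. Section
\ref{s:equation} deduces from the equation that $x=\xi=\eta=0$ on the wave-front set.
Section \ref{s:WF} determines $y$ and $z$ by means of one estimate on wave packets.
Summing packets gives one inclusion, and testing against a packet gives the other.

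\section{Comments on the result and its proof}\label{s:comments}

\subsection{Variants of Theorem \ref{t:main}}

\begin{enumerate}
\item As observed in \cite[Section 2.1]{CL}, the ground state may be replaced by any
other eigenfunction. One fixes its sign by $\psi(0)>0$ or $\psi'(0)>0$, according to
parity. Sections \ref{s:equation} and \ref{s:WF} then apply unchanged, also to odd
eigenfunctions, because they use no pointwise value of $\psi$.
\item The coefficient $x^2$ in \eqref{e:wave} may be replaced by $x^m$ for an integer
$m\geq2$. The same proof applies with $\zeta^{1/(m+1)}$ in place of $\zeta^{1/3}$ and
with the dilations $(r\eta,r^{m+1}\zeta)$. The two powers of $r$ compared in Section
\ref{s:lower} become $r^{(m+2)/2}$ and $r^{m+2}$.
\end{enumerate}

\subsection{Relation to earlier work}

\paragraph{The original proof.}
The only earlier proof that we know is the one in \cite{CL}. We keep from it the
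scaling, the smooth dependence of the ground state on the parameters, and the idea of
integrating by parts where the phase is not stationary. We dispense with its three
other ingredients.
\begin{itemize}
\item \emph{Schwartz estimates.} In \cite[Lemma 3.1]{CL}, the ground state and all its
derivatives in the parameter are shown to be Schwartz functions, locally uniformly.
This takes Agmon estimates, a global pseudodifferential parametrix and an induction.
We only use $L^2$ norms in $x$. The localization in $(x,\xi)$ is read off the
principal symbol, by three textbook properties of wave-front sets.
\item \emph{Symbol estimates and cases.} In \cite[Sections 4 and 5.1, Appendix]{CL},
the regions $x\neq0$, $y\notin tF'(I)$ and $z\neq0$ need three different arguments, the
last one in a symbol class of type $2/3$, and two frequency cones are then examined.
We estimate one oscillatory integral, whose amplitude is fixed and compactly supported.
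\item \emph{Stationary phase.} In \cite[Section 5.2]{CL}, a singularity is detected by
an expansion at a unique non-degenerate critical point, which is the reason for the
monotonicity assumption. We take a scalar product with a second solution. The two
phases cancel, and Plancherel's formula suffices.
\end{itemize}

\paragraph{Wave packets.}
The tools used below are classical. Lemma \ref{l:smooth} is standard perturbation theory
\cite{Kato}, and we include its proof. For the localization of a wave by its group
velocity see \cite[Appendix 1 to Section XI.3]{RS}, and for wave packets in microlocal
analysis see \cite{CF}. The sum in Section \ref{s:upper} is a Littlewood--Paley
decomposition. Closer to our setting, Benedetto \cite{Ben} showed that wave packets and
semiclassical measures for the Schr\"odinger equation on the Engel group travel along
singular curves, at a velocity given by the derivative of an eigenvalue of the quartic
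oscillator. Arnaiz \cite{Arn} proved a corresponding invariance property for the quantum
limits of the Martinet sub-Laplacian. These two results concern bounded families in
$L^2$ rather than $C^\infty$ wave-front sets, and we do not use them.

\section{Smooth dependence of the ground state}\label{s:smooth}

\begin{lemm}\label{l:smooth}
The maps $p\mapsto\omega(p)\in\R$ and $p\mapsto\psi_p\in L^2(\R)$ are $C^\infty$ on
$\Omega$.
\end{lemm}

\begin{proof}
We work with real functions. For every $p\in\Omega$, the form domain of $H_p$ is
$B=\{g\in H^1(\R):x^2g\in L^2(\R)\}$, which embeds compactly in $L^2\subset B'$. The
operator $H_p:B\to B'$ is polynomial in $p$, and $H_p+1$ is an isomorphism by the
Lax--Milgram theorem. Consider the equations
\[
(H_p-\alpha)\psi=0,\qquad \|\psi\|_{L^2}^2=1
\]
for $(\psi,\alpha)\in B\times\R$. Their linearization at $(\psi_p,\omega(p)^2)$ is
\[
(g,\beta)\longmapsto\big((H_p-\omega(p)^2)g-\beta\psi_p,\ 2\langle g,\psi_p\rangle\big)
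\in B'\times\R.
\]
This map is injective. Indeed, if the image of $(g,\beta)$ vanishes, pairing the first
component with $\psi_p$ gives $\beta=0$, and then $g$ is both proportional and orthogonal
to $\psi_p$. Being a compact perturbation of an isomorphism, the map is invertible.

The implicit function theorem gives a smooth branch of solutions $(\psi,\alpha)$ near
$p$. The first two eigenvalues are distinct, and continuous in $p$ by the min-max
principle, so $\alpha$ remains the lowest one. Finally, the condition $\psi(0)>0$ is open
in $B$.
\end{proof}

\section{A first localization of the wave-front set}\label{s:equation}

Let $f(t)$ be defined by the integral \eqref{e:solution} with an extra factor
$(i\zeta)^{-1}$. The region $\{\zeta\geq1,\ \eta/\zeta^{1/3}\in I\}$ has width
$O(\zeta^{1/3})$, so $\zeta^{-1}$ is square integrable on it. By Plancherel's formula,
\begin{equation}\label{e:primitive}
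U(t)u_0=\partial_zf(t),\qquad\text{with } f:\R\to L^2(\R^3)\text{ bounded and continuous.}
\end{equation}

We use the following general facts about a distribution $v$ on $\R^n$.
\begin{itemize}
\item[(a)] If $v$ is tempered, each covector in $WF(v)$ is a limit of points
$\varepsilon_jp_j$ with $p_j\in\supp\widehat v$ and $\varepsilon_j\to0^+$
\cite[Lemma 8.1.7]{Hor}.
\item[(b)] If $Pv=0$ for a differential operator $P$ with smooth coefficients, the
principal symbol of $P$ vanishes on $WF(v)$ \cite[Theorem 8.3.1]{Hor}.
\item[(c)] Let $\iota$ be the inclusion of a hyperplane $\{t=t_0\}$. If $WF(v)$ does not
meet its conormal bundle, the restriction $\iota^*v$ is defined and
$WF(\iota^*v)\subset\iota^*WF(v)$ \cite[Theorem 8.2.4]{Hor}. When $v$ is continuous in
$t$, mollifying shows that $\iota^*v=v(t_0)$.
\end{itemize}

\begin{lemm}\label{l:equation}
For every $t\in\R$, we have $WF(U(t)u_0)\subset\{x=\xi=\eta=0,\ \zeta>0\}$.
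\end{lemm}

\begin{proof}
By \eqref{e:primitive}, $v(t,\cdot)=U(t)u_0$ defines a tempered distribution on $\R^4$.
On the support of $\widehat v$ we have $\zeta\geq1$, $\eta/\zeta^{1/3}\in I$ and
$\tau=-\omega(\eta,\zeta)$, hence $|\tau|+|\eta|\leq C\zeta^{1/3}$ by \eqref{e:velocity}.
By (a), $\tau=\eta=0$ and $\zeta\geq0$ on $WF(v)$.

Since $(\partial_t^2-\Delta)v=0$, (b) shows that $\tau^2=\xi^2+(\eta+x^2\zeta)^2$ on
$WF(v)$. Thus $\xi=0$ and $x^2\zeta=0$ there. The covector is not zero, so $\zeta>0$ and
$x=0$. We conclude by (c).
\end{proof}

\section{Computation of the wave-front set}\label{s:WF}

From now on $t$ is fixed, and we write $u=U(t)u_0$ and $f=f(t)$.

\subsection{Wave packets}

For a non-zero $b\in C_0^\infty(\Omega)$ and $r\geq1$, define the wave packet
\[
W_r[b](x,y,z)=\iint_\Omega b(\eta/r,\zeta/r^3)\,\psi_{\eta,\zeta}(x)\,
e^{i(y\eta+z\zeta-t\omega(\eta,\zeta))}\,d\eta\,d\zeta .
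\]
Plancherel's formula and differentiation under the integral give
\begin{equation}\label{e:norm}
\|W_r[b]\|_{L^2(\R^3)}=2\pi r^2\|b\|_{L^2},\qquad
\partial_z^kW_r[b]=r^{3k}\,W_r[(i\zeta)^kb].
\end{equation}
Let $d_b(y,z)$ be the distance from $(y,z)$ to the compact set
\[
K_b=\{(tF'(\eta/\zeta^{1/3}),0):\ (\eta,\zeta)\in\supp b\}\subset\R^2 .
\]

\begin{lemm}\label{l:packet}
For every $\delta>0$ and every integer $k\geq0$,
\[
\|\partial_z^kW_r[b]\|_{L^2(\R_x\times\{d_b\geq\delta\})}=O(r^{-\infty})
\qquad\text{as } r\to+\infty .
\]
\end{lemm}

\begin{proof}
By \eqref{e:norm} we may take $k=0$. Replace $(\eta,\zeta)$ by $(r\eta,r^3\zeta)$ in the
integral. Since the dilation in \eqref{e:scaling} is unitary on $L^2(\R)$,
\[
\|W_r[b](\cdot,y,z)\|_{L^2(\R)}
=r^4\Big\|\iint_\Omega a\,e^{ir\Phi}\,d\eta\,d\zeta\Big\|_{L^2(\R)},
\qquad \Phi=y\eta+r^2z\zeta-t\omega(\eta,\zeta).
\]
The amplitude $a=b(\eta,\zeta)\psi_{\eta,\zeta}$ does not depend on $r,y,z$, and it
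belongs to $C_0^\infty(\Omega;L^2(\R))$ by Lemma \ref{l:smooth}.

Let $d=d_b(y,z)\geq\delta$, and let $\nabla$ be the gradient in $(\eta,\zeta)$. By
\eqref{e:velocity}, we have on $\supp b$
\[
|\nabla\Phi|\geq\big|(y-t\partial_\eta\omega,\ z-r^{-2}t\partial_\zeta\omega)\big|
\geq d-Cr^{-2}\geq d/2
\]
as soon as $r^2\geq2C/\delta$. The derivatives of $\Phi$ of order at least $2$ do not
depend on $r,y,z$. Hence the vector field $V=\nabla\Phi/|\nabla\Phi|^2$ and each of its
derivatives are $O(1/d)$ on $\supp b$, uniformly in these parameters.

Since $V\cdot\nabla e^{ir\Phi}=ir\,e^{ir\Phi}$, an integration by parts replaces $a$ by
$ir^{-1}\operatorname{div}(aV)$. After $N$ such steps we obtain
\[
\|W_r[b](\cdot,y,z)\|_{L^2(\R)}\leq C_N\,r^{4-N}d_b(y,z)^{-N}.
\]
For $N\geq2$, the function $d_b^{-N}$ is square integrable on $\{d_b\geq\delta\}$.
\end{proof}

\subsection{The inclusion $WF(u)\subset\mathcal G_t$}\label{s:upper}

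Take $b(\eta,\zeta)=(Y(\zeta)-Y(\zeta/8))\,\phi(\eta/\zeta^{1/3})$, so that
$K_b\subset tF'(I)\times\{0\}$. The series $\sum_{j\geq0}b(\eta/2^j,\zeta/8^j)$
telescopes and converges boundedly to $Y(\zeta)\phi(\eta/\zeta^{1/3})$. Therefore
\[
u=\sum_{j\geq0}W_{2^j}[b]
\]
in the sense of distributions. By \eqref{e:norm} and Lemma \ref{l:packet}, every
$\partial_z^ku$ is locally square integrable outside $\R_x\times K_b$.

Let $\chi\in C_0^\infty(\R^3)$ have support disjoint from $\R_x\times K_b$. Then
$\partial_z^k(\chi u)\in L^1$, so $\zeta^k\widehat{\chi u}$ is bounded for every $k$.
Thus $\widehat{\chi u}$ decays rapidly in a conic neighborhood of $(0,0,1)$, and this
direction can occur in $WF(u)$ only above $\R_x\times K_b$. By Lemma \ref{l:equation} no
other direction occurs, and $x=0$ on $WF(u)$. Hence $WF(u)\subset\mathcal G_t$.

\subsection{The inclusion $\mathcal G_t\subset WF(u)$}\label{s:lower}

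Suppose that $u$ is square integrable near $(0,tF'(c),0)$ for some $c\in I$. Moving $c$
slightly, we may assume that $\phi(c)\neq0$. Choose $\kappa\in C_0^\infty(\R_x)$ with
$\kappa(0)=1$ and $\chi\in C_0^\infty(\R^2_{y,z})$ with $\chi=1$ near $(tF'(c),0)$, such
that $\kappa\chi u\in L^2(\R^3)$. Then choose a non-zero $b\geq0$ in
$C_0^\infty(\Omega)$, supported so close to $(c,1)$ that $\chi=1$ near $K_b$ and
\[
M=\iint_\Omega\phi(\eta/\zeta^{1/3})\,b(\eta,\zeta)\,d\eta\,d\zeta\neq0 .
\]
With $f$ as in \eqref{e:primitive}, we evaluate in two ways the scalar product
\[
J_r=\langle\kappa f,\partial_zW_r[b]\rangle_{L^2(\R^3)} .
\]

First, $\partial_z(\kappa\chi f)=\kappa\chi u+\kappa(\partial_z\chi)f$ belongs to $L^2$.
Integrating by parts, and then using \eqref{e:norm} and Lemma \ref{l:packet}, we get
\[
J_r=-\langle\partial_z(\kappa\chi f),W_r[b]\rangle
+\langle\kappa(1-\chi)f,\partial_zW_r[b]\rangle=O(r^2)+O(r^{-\infty}).
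\]

Second, we apply Plancherel's formula in $(y,z)$, where the two factors $e^{-it\omega}$
cancel. Rescaling by \eqref{e:scaling} gives
\[
J_r=-(2\pi)^2r^4\iint_\Omega Y(r^3\zeta)\,\phi(\eta/\zeta^{1/3})\,b(\eta,\zeta)
\Big(\int_\R\kappa(x/r)\,\psi_{\eta,\zeta}(x)^2\,dx\Big)d\eta\,d\zeta .
\]
By dominated convergence, $r^{-4}J_r\to-(2\pi)^2M\neq0$. This contradicts $J_r=O(r^2)$.

Hence $u$ is not square integrable, and in particular not smooth, near any point of
$\{0\}\times tF'(I)\times\{0\}$. Above such a point $WF(u)$ is a non-empty cone, which by
Lemma \ref{l:equation} must be the ray $\{(0,0,\lambda):\lambda>0\}$. This proves
$\mathcal G_t\subset WF(u)$, and Theorem \ref{t:main} follows. \qed

\end{document}
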